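\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Rk}[equation]{Remark}

\newcommand{\lhat}{\widehat{L}}
\newcommand{\Spt}{\mathrm{Spt}}
\newcommand{\Map}{\mathrm{Map}_c}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\holim}{holim}

\begin{document}

\title[Iterating homotopy fixed points of the Lubin-Tate spectrum]
{Iterating homotopy fixed points of the Lubin-Tate spectrum: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H \vartriangleleft K$ be closed subgroups of the extended Morava
stabilizer group. Davis proved that $E_n^{hH}$ is a continuous
$K/H$-spectrum whose homotopy fixed points are $E_n^{hK}$. We give a short
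proof of this theorem, for the same continuous action, which applies to
$L_{K(n)}(E_n \wedge X)$ for every spectrum $X$. After smashing with $E_n$,
the discrete spectra involved become coinduced and the theorem is evident.
A thick subcategory argument then removes the extra factor. No spectral
sequence or bound on cohomological dimension appears in the argument, and
the agreement of the Devinatz-Hopkins spectra with continuous homotopy fixed
points is obtained as a consequence.
\end{abstract}

\maketitle

\section{Introduction}

Let $H \vartriangleleft K$ be closed subgroups of a profinite group $G$, and
let $Z$ be a continuous $G$-spectrum, that is, the homotopy limit of a tower
of discrete $G$-spectra. Strict $K$-fixed points can be taken in two steps,
first for $H$ and then for $K/H$. The corresponding formula
\begin{equation}\label{question}
(Z^{hH})^{hK/H} \simeq Z^{hK}
\end{equation}
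is more delicate. Its left side has no meaning until $Z^{hH}$ has been
presented as a continuous $K/H$-spectrum. The obvious presentation can fail,
because restriction from $K$ to $H$ need not preserve fibrant objects;
Wieland's example is in the appendix to \cite{iterated}.

The case of most interest comes from chromatic homotopy theory. Fix a prime
$p$ and a height $n \geq 1$. Write $E_n$ for the Lubin-Tate spectrum, $G_n$
for the extended Morava stabilizer group, and $\lhat$ for localization with
respect to Morava $K$-theory $K(n)$. A closed subgroup $K$ of $G_n$
determines two spectra: the spectrum $E_n^{dhK}$ of Devinatz and Hopkins
\cite{DH}, and the homotopy fixed points $E_n^{hK}$ of the continuous action
constructed by Davis \cite{cts}. Devinatz and Hopkins proved the iteration
formula for their spectra when $K/H$ is finite \cite[Theorem 4]{DH}, and
Davis \cite{iterated} proved (\ref{question}) for $Z = E_n$ and all $H$ and
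$K$. We give a new proof of his results, in the following form.

\begin{Thm}\label{main}
Let $H \vartriangleleft K$ be closed subgroups of $G_n$, and let $X$ be any
spectrum, with trivial action. Then $\lhat(E_n^{dhH} \wedge X)$, with its
natural action, is a continuous $K/H$-spectrum, and
\[\lhat(E_n^{dhK} \wedge X) \simeq (\lhat(E_n^{dhH} \wedge X))^{hK/H}.\]
\end{Thm}

The first assertion is \cite[Theorem 1.3]{iterated}, and the case $X = E_n$
of the second is \cite[Theorem 1.4]{iterated}. The next result follows from
Theorem \ref{main}, and its last sentence is \cite[Theorem 1.5]{iterated}.

\begin{Thm}\label{lastmain}
Let $H$, $K$, and $X$ be as above, and put $Z = \lhat(E_n \wedge X)$. Then
$Z^{hH}$ is a continuous $K/H$-spectrum and $(Z^{hH})^{hK/H} \simeq Z^{hK}$.
In particular,
\[(E_n^{hH})^{hK/H} \simeq E_n^{hK}.\]
\end{Thm}

The idea is to let $X$ vary. Both sides of the equivalence in Theorem
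\ref{main} are exact functors of $X$. When $X$ has the form $E_n \wedge X'$,
the discrete $K/H$-spectra that present $\lhat(E_n^{dhH} \wedge X)$ are
equivalent to spectra of functions on the free $K/H$-space $G_n/H$, for which
fixed points and homotopy fixed points agree. Such $X$ generate all
$E(n)$-local spectra as a thick subcategory, and this finishes the proof.

Two substantial facts are quoted: the computation by Devinatz and Hopkins of
$\lhat(E_n^{dhV} \wedge E_n)$ for \emph{open} subgroups $V$, and the
Hopkins-Ravenel theorem on $L_nS^0$, whose statement involves no group
action. Neither is an additional cost. The first is used in \cite{iterated},
and its proof already rests on the work of Hopkins and Ravenel (see
\cite[Section 1.4]{DQ}).

We now compare this with earlier work. The proof in \cite{iterated} develops
the notion of a hyperfibrant discrete spectrum. To verify hyperfibrancy for
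$E_n$, it quotes the equivalence $E_n^{dhK} \simeq E_n^{hK}$. That
equivalence is from Davis's thesis, and Behrens and Davis
\cite[Theorem 8.2.1]{joint} prove it using their theory of profinite Galois
extensions of finite virtual cohomological dimension. Here it is the case
$H = \{e\}$, $X = S^0$ of Theorem \ref{main}. Likewise, the case $H = \{e\}$,
$K = G_n$ is the theorem of Davis and Torii \cite{DT}.

Davis and Quick \cite{DQ} prove an analogue of the formula for $E_n$ in the
category of profinite spectra. They use Postnikov towers and the cohomological
finiteness of $p$-adic analytic groups, and they avoid the Hopkins-Ravenel
theorem. Their notion of continuous action is a different one, however, and
the link between their spectra and the $E_n^{dhK}$ is again
\cite[Theorem 8.2.1]{joint}. More recently, Mor \cite{Mor} has realized $E_n$
as a hypercomplete sheaf on the pro\'etale classifying site of $G_n$, and Li
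and Zhang \cite[Corollary 3.2.10]{LZ} have shown that
$E_n^{dhK} \to E_n^{dhH}$ is a descendable profinite Galois extension. Our
argument needs no sites, Postnikov towers, Galois theory, or categories of
modules.

The ingredients of the proof are known. Checking a statement on
$E_n$-modules and descending by nilpotence is a standard method, formalized
by Mathew \cite{Mathew}; it underlies the descent results of \cite{Mor, LZ},
and nilpotence is related to hyperdescent in \cite{CM}. Lemma \ref{modules}
below is a spectrum-level version of Davis's proof of
\cite[Theorem 1.4]{iterated}, and the use of a continuous section in Lemma
\ref{coinduced} comes from that proof and from Devinatz
\cite[proof of Lemma 3.15]{LHS}. What we add is the observation that this
easy case, once proved for all $E_n \wedge X'$, implies the whole theorem,
together with the comparison result that had been its main input. No result
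of \cite{iterated} is assumed.

\section{A review of discrete spectra and their homotopy fixed points}
\label{summary}

We follow the conventions of \cite{cts}, so spectra are Bousfield-Friedlander
spectra of simplicial sets. Filtered colimits of these preserve weak
equivalences and fibrancy. Homotopy limits are formed after fibrant
replacement. Let $P$ be a profinite group. A $P$-spectrum is
\emph{discrete} if every simplex has an open stabilizer, and $\Spt_P$ is the
category of discrete $P$-spectra.

\begin{Thm}[{\cite[Theorem 3.6, Lemma 3.10]{cts}; see also
\cite[Section 2.2]{joint}}]\label{model}
There is a stable model structure on $\Spt_P$ whose weak equivalences and
cofibrations are those of the underlying spectra. Its fibrant objects are
fibrant as spectra.
\end{Thm}

\begin{Def}\label{hfp}
Let $Y \to Y_{f,P}$ be functorial fibrant replacement in $\Spt_P$, and set
$Y^{hP} = (Y_{f,P})^P$. A \emph{continuous $P$-spectrum} is the homotopy
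limit of a given tower $\{Y_i\}$ in $\Spt_P$ whose terms are fibrant as
spectra. Its homotopy fixed point spectrum is $\holim_i (Y_i)^{hP}$.
\end{Def}

The functor $(-)^P$ is right Quillen, since its left adjoint, which gives a
spectrum the trivial action, preserves cofibrations and weak equivalences.
Hence $(-)^{hP}$ preserves weak equivalences and homotopy fiber sequences,
which by stability are the same as homotopy cofiber sequences. Also, the
natural map $Y^P \to Y^{hP}$ is a weak equivalence when $Y$ is fibrant.

If $Y \in \Spt_P$ and $T$ is a spectrum with trivial action, then
$Y \wedge T$ is a discrete $P$-spectrum. The smash product preserves weak
equivalences, colimits, and homotopy cofiber sequences in each variable.

For a profinite set $S = \lim_\alpha S_\alpha$ and a spectrum $A$, let
\[\Map(S,A) = \colim_\alpha \textstyle\prod_{S_\alpha} A.\]
Its simplices are the locally constant functions from $S$ to the simplices of
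$A$, and it is fibrant if $A$ is. With the action $(g \cdot f)(x) = f(xg)$,
the functor $\Map(P,-)$ is right adjoint to the forgetful functor on
$\Spt_P$. By Theorem \ref{model}, it too is right Quillen.

\begin{Lem}\label{coinduced}
Let $H \vartriangleleft K$ be closed subgroups of a profinite group $G$, and
let $A$ be a fibrant spectrum. Let $K/H$ act on $\Map(G/H,A)$ by
$(kH \cdot f)(gH) = f(gkH)$. Then the natural map
\[\Map(G/K,A) = \Map(G/H,A)^{K/H} \longrightarrow \Map(G/H,A)^{hK/H}\]
is a weak equivalence.
\end{Lem}

\begin{proof}
The projection $G \to G/K$ has a continuous section $s$
\cite[I.1.2, Proposition 1]{Serre}. The map
\[G/K \times K/H \to G/H, \qquad (x,kH) \mapsto s(x)kH,\]
is a continuous bijection of compact Hausdorff spaces that commutes with right
multiplication by $K/H$. It gives an isomorphism
\[\Map(G/H,A) \cong \Map(K/H,\Map(G/K,A))\]
of discrete $K/H$-spectra. The right side is the value of a right Quillen
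functor on a fibrant spectrum, so it is fibrant in $\Spt_{K/H}$.
\end{proof}

\section{The continuous action of $K/H$ on $\lhat(E_n^{dhH} \wedge X)$}
\label{action}

We first state the facts that we quote. Let $L_n$ denote localization with
respect to the Johnson-Wilson spectrum $E(n)$. Recall that a full
triangulated subcategory is \emph{thick} if it is closed under retracts.

\begin{Thm}[{Hopkins and Ravenel, \cite[Theorem 7.5.6, Chapter 8]{Ravenel};
see \cite[Theorem 4.18]{Mathew} for this form of (b)}]\label{HR}
\leavevmode
\begin{enumerate}
\item[(a)] For every spectrum $Z$, we have $L_nZ \simeq L_nS^0 \wedge Z$.
Thus the $E(n)$-local spectra are closed under filtered colimits and under
smashing with arbitrary spectra.
\item[(b)] A thick subcategory of the stable homotopy category that contains
$E_n \wedge Z$ for every spectrum $Z$ also contains $L_nS^0$.
\end{enumerate}
\end{Thm}

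\begin{Lem}[{\cite[Proposition 4.22, Lemma 7.2]{HS},
\cite[Section 2]{Hovey}}]\label{moore}
\leavevmode
\begin{enumerate}
\item[(a)] A $K(n)$-equivalence between $E(n)$-local spectra becomes a weak
equivalence after smashing with a finite spectrum of type $n$.
\item[(b)] There is a tower $\{M_i\}$ of finite type $n$ spectra under $S^0$
such that, for every $E(n)$-local $Z$, the natural map
$Z \to \holim_i (Z \wedge M_i)$ is a $K(n)$-localization.
\end{enumerate}
\end{Lem}

Devinatz and Hopkins \cite[Theorem 1]{DH} construct a contravariant functor to
$K(n)$-local spectra, defined on the finite discrete left $G_n$-sets together
with $G_n$ itself. It sends $G_n$ to $E_n$, and right translation by $g$ to
the action of $g$ on $E_n$. For an open subgroup $V$, its value on $G_n/V$ is
$E_n^{dhV}$. By functoriality, the normalizer of $V$ acts on $E_n^{dhV}$, with
$V$ acting trivially. The projection $G_n \to G_n/V$ induces a map
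$\iota \colon E_n^{dhV} \to E_n$ that is equivariant for this normalizer.
Let $\mu$ be the multiplication of $E_n$.

\begin{Thm}[{\cite[Corollary 5.5, Proposition 6.3]{DH}}]\label{DH}
For every open subgroup $V$ of $G_n$, the map
\[E_n^{dhV} \wedge E_n \longrightarrow \textstyle\prod_{gV \in G_n/V} E_n\]
with components $\mu \circ (g\iota \wedge 1)$ is a $K(n)$-equivalence.
\end{Thm}

Equivalently, $\iota$ identifies $\pi_\ast\lhat(E_n^{dhV} \wedge E_n)$ with
the $V$-invariants in Morava's description
$\pi_\ast\lhat(E_n \wedge E_n) \cong \Map(G_n,\pi_\ast E_n)$.

Fix a descending chain $\{U_j\}$ of open normal subgroups of $G_n$ with
trivial intersection.

\begin{Def}
For a closed subgroup $J$ of $G_n$, let $D_J = \colim_j E_n^{dhU_jJ}$. We
write $F_n$ for $D_{\{e\}}$.
\end{Def}

Each $D_J$ is $E(n)$-local, by Theorem \ref{HR}(a), and $E_n^{dhJ}$ is defined
to be $\lhat D_J$ \cite[Definition 1.5]{DH}. The maps $\iota$ assemble to a
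map $\iota \colon D_J \to E_n$. For $J = \{e\}$, this is a $K(n)$-equivalence
(see \cite[Theorem 6.3]{cts}), so that $E_n^{dh\{e\}} \simeq E_n$.

From now on, unless stated otherwise, $H \vartriangleleft K$ are closed
subgroups of $G_n$. The group $K$ normalizes $U_jH$, so it acts on
$E_n^{dhU_jH}$. The subgroup $K \cap U_jH$, which is open in $K$ and contains
$H$, acts trivially. Hence $D_H$ is a discrete $K/H$-spectrum, and this gives
the natural action on $E_n^{dhH} = \lhat D_H$.

\begin{Lem}\label{continuous}
For every spectrum $X$, there is a zigzag of $K/H$-equivariant weak
equivalences
\[\lhat(E_n^{dhH} \wedge X) \simeq
\holim_i (D_H \wedge M_i \wedge X)_{f,K/H}.\]
Thus $\lhat(E_n^{dhH} \wedge X)$ is a continuous $K/H$-spectrum, and
\begin{equation}\label{formula}
(\lhat(E_n^{dhH} \wedge X))^{hK/H} \simeq
\holim_i (D_H \wedge M_i \wedge X)^{hK/H}.
\end{equation}
\end{Lem}

\begin{proof}
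The natural maps from $D_H \wedge X$ to the two sides are equivariant. Both
are $K(n)$-localizations: the first because $E_n^{dhH} = \lhat D_H$, and the
second by Lemma \ref{moore}(b), since $D_H \wedge X$ is $E(n)$-local. Applying
the functor $\lhat$ to these maps gives the zigzag.
\end{proof}

\begin{Rk}\label{same}
This is the continuous structure of \cite[Corollary 5.6, Remark 5.7]{iterated}.
For $H = \{e\}$, the tower $\{F_n \wedge M_i \wedge X\}$ is the one used in
\cite{cts} to define $(\lhat(E_n \wedge X))^{hK}$, and in particular
$E_n^{hK}$.
\end{Rk}

\section{The homotopy fixed points of $\lhat(E_n^{dhH} \wedge X)$}
\label{descent}

The projections $G_n/U_jH \to G_n/U_jK$ are invariant under right translation
by $K$, so the induced map $D_K \to D_H$ lands in the $K/H$-fixed points. For
every spectrum $T$ we obtain a map
\[\theta_T \colon D_K \wedge T \longrightarrow (D_H \wedge T)^{K/H}
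\longrightarrow (D_H \wedge T)^{hK/H},\]
natural in $T$. Let $M$ be any finite spectrum of type $n$.

\begin{Lem}\label{modules}
If $T = E_n \wedge M \wedge Z$ for some spectrum $Z$, then $\theta_T$ is a
weak equivalence.
\end{Lem}

\begin{proof}
Choose a fibrant spectrum $A \simeq T$ and a map of spectra
$m \colon E_n \wedge T \to A$ that represents
$\mu \wedge 1 \wedge 1 \colon E_n \wedge E_n \wedge M \wedge Z \to
E_n \wedge M \wedge Z$. (Represent this class by a map out of a cofibrant
replacement of $E_n \wedge T$, take the homotopy pushout along the replacement
map, and make the result fibrant.) We require no equivariance of $m$.

For a closed subgroup $J$, define
\[\varphi_J \colon D_J \wedge T \to \Map(G_n/J,A), \qquad
\varphi_J(y)(gJ) = m\bigl((g\iota \wedge 1)(y)\bigr),\]
where $y$ is a simplex. If $y$ comes from $E_n^{dhU_jJ} \wedge T$, then this
function factors through the finite set $G_n/U_jJ$. So $\varphi_J$ is well
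defined, and it is the colimit over $j$ of maps
\[E_n^{dhU_jJ} \wedge T \longrightarrow \textstyle\prod_{G_n/U_jJ} A.\]
In the stable homotopy category, each of these is the map of Theorem \ref{DH}
smashed with $M \wedge Z$. It is therefore a weak equivalence, by Lemma
\ref{moore}(a), and hence so is $\varphi_J$.

The map $\iota \colon D_H \to E_n$ commutes with the action of $K$, so
$\varphi_H(ky)(gH) = \varphi_H(y)(gkH)$ for $k \in K$. Thus $\varphi_H$ is a
weak equivalence in $\Spt_{K/H}$. Its composite with
$D_K \wedge T \to D_H \wedge T$ is $\varphi_K$ followed by the inclusion of
the fixed points. We therefore have a commutative square
\[
\begin{CD}
D_K \wedge T @>{\theta_T}>> (D_H \wedge T)^{hK/H} \\
@V{\varphi_K}V{\simeq}V @V{\simeq}V{(\varphi_H)^{hK/H}}V \\
\Map(G_n/K,A) @>>> \Map(G_n/H,A)^{hK/H}.
\end{CD}
\]
The bottom map is a weak equivalence by Lemma \ref{coinduced}, so $\theta_T$
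is one too.
\end{proof}

\begin{Thm}\label{key}
If $T = M \wedge X$ for some spectrum $X$, then $\theta_T$ is a weak
equivalence.
\end{Thm}

\begin{proof}
Let $\mathcal{C}$ be the class of spectra $W$ for which $\theta_{W \wedge T}$
is a weak equivalence. As functors of $W$, the source and target of this
natural map preserve weak equivalences and homotopy cofiber sequences.
Hence $\mathcal{C}$ is thick. By Lemma \ref{modules}, it contains
$E_n \wedge Z$ for every $Z$, because
$(E_n \wedge Z) \wedge T \simeq E_n \wedge M \wedge (Z \wedge X)$. By Theorem
\ref{HR}(b), it contains $L_nS^0$.

For $J = H$ and $J = K$, the map
\[D_J \wedge (S^0 \wedge T) \to D_J \wedge (L_nS^0 \wedge T)\]
is an $E(n)$-equivalence between $E(n)$-local spectra, hence a weak
equivalence. For $J = H$ it is a map in $\Spt_{K/H}$, so it induces a weak
equivalence on homotopy fixed points. It follows that $S^0 \in \mathcal{C}$.
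\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The first assertion is Lemma \ref{continuous}. By Theorem \ref{key}, the maps
$\theta_{M_i \wedge X}$ form a levelwise weak equivalence of towers. With
Lemma \ref{moore}(b) and (\ref{formula}), this gives
\begin{align*}
\lhat(E_n^{dhK} \wedge X) & \simeq \holim_i (D_K \wedge M_i \wedge X) \\
& \simeq \holim_i (D_H \wedge M_i \wedge X)^{hK/H}
\simeq (\lhat(E_n^{dhH} \wedge X))^{hK/H}. \qedhere
\end{align*}
\end{proof}

\section{The iteration formula for $E_n$, and a consequence}\label{morava}

By Remark \ref{same}, Theorem \ref{main} for the pair
$\{e\} \vartriangleleft J$ is the following statement.

\begin{Cor}\label{comparison}
For every closed subgroup $J$ of $G_n$ and every spectrum $X$,
\[\lhat(E_n^{dhJ} \wedge X) \simeq (\lhat(E_n \wedge X))^{hJ}.\]
In particular, $E_n^{dhJ} \simeq E_n^{hJ}$.
\end{Cor}

\begin{proof}[Proof of Theorem \ref{lastmain}]
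Corollary \ref{comparison} identifies $Z^{hH}$ with the continuous
$K/H$-spectrum $\lhat(E_n^{dhH} \wedge X)$. For $X = S^0$, this is how
$(E_n^{hH})^{hK/H}$ is defined in \cite[Section 7]{iterated}. Theorem
\ref{main} and Corollary \ref{comparison} now give
\[(Z^{hH})^{hK/H} = (\lhat(E_n^{dhH} \wedge X))^{hK/H}
\simeq \lhat(E_n^{dhK} \wedge X) \simeq Z^{hK}. \qedhere\]
\end{proof}

This completes the proofs of the main theorems. There is a second natural way
to let $K/H$ act on the $H$-homotopy fixed points of a discrete spectrum $Y$,
namely through the discrete $K/H$-spectrum $(Y_{f,K})^H$ or $(Y_{f,G_n})^H$;
see \cite[Definition 4.5]{iterated}. We close by checking that it agrees with
the one used above. In the next result, $H$ need not be normal in $K$.

\begin{Cor}\label{hyper}
Let $H \leq K$ be closed subgroups of $G_n$, let $T = M \wedge X$ be as in
Theorem \ref{key}, and put $Y = F_n \wedge T$. Then both of the natural maps
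\[D_H \wedge T \xrightarrow{\ \alpha_H\ } (Y_{f,K})^H
\xrightarrow{\ \psi_H\ } (Y_{f,K})^{hH} \simeq Y^{hH}\]
are weak equivalences, and $\alpha_H$ is equivariant for the normalizer of $H$
in $K$.
\end{Cor}

\begin{proof}
The map $\alpha_H$ is induced by $D_H \to F_n$ and $Y \to Y_{f,K}$, so it is
equivariant. The composite $\psi_H\alpha_H$ is a weak equivalence, by Theorem
\ref{key} for the pair $\{e\} \vartriangleleft H$. So it is enough to treat
one of the two maps.

Suppose that $H$ is open in $K$. Restriction from $\Spt_K$ to $\Spt_H$ then
has the left adjoint $K_+ \wedge_H (-)$. On underlying spectra this is a
finite wedge, so it is left Quillen. Hence $Y_{f,K}$ is fibrant in $\Spt_H$,
and $\psi_H$ is a weak equivalence.

In general, let $H_j = (U_j \cap K)H$, an open subgroup of $K$. Since
$Y_{f,K}$ is discrete, $(Y_{f,K})^H = \colim_j (Y_{f,K})^{H_j}$. Since
$U_jH_j = U_jH$, passing to the diagonal gives
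\[\colim_j D_{H_j} = \colim_{j,l} E_n^{dhU_lH_j} = D_H.\]
Thus $\alpha_H = \colim_j \alpha_{H_j}$ is a weak equivalence.
\end{proof}

Apply Corollary \ref{hyper} with $M = M_i$, and with either $K$ or $G_n$ as the
larger subgroup. When $H \vartriangleleft K$, the maps $\alpha_H$ give
levelwise weak equivalences of towers in $\Spt_{K/H}$, so all three
presentations of $Z^{hH}$ have the same $K/H$-homotopy fixed points. The
assertion about $\psi_H$ says that $F_n \wedge M \wedge X$ is totally
hyperfibrant in the sense of \cite[Definition 4.10]{iterated}, which recovers
\cite[Corollary 7.2]{iterated}.

\end{document}
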